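\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\hh}{\mathfrak h}
\newcommand{\z}{\hat z}
\begin{document}

\title{Scaling law for the quantum suppression of chaos in effective large $N$ dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large $N$ effective Hamiltonians of classical and quantum $\phi^4$ oscillators in a weak external field $B$. We prove that their topological entropy, multiplied by $\log(1/B)$, converges to the entropy of an explicit map. The limit depends only on $\hbar/B$ and on the rescaled energy. The classical model is chaotic for every small $B\neq0$, and the quantum correction has no effect at leading order when $\hbar\ll B$. The limiting entropy tends to zero as $\hbar/B\to\infty$, but it is positive at every finite ratio, except possibly at isolated values. At fixed $\hbar$ all Lyapunov exponents are $O(\sqrt B)$, at every energy. Even so, the quantum model is chaotic for almost all small $\hbar$ and $B$.
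\end{abstract}
\maketitle

How much of the chaos of a classical system survives quantization is a long-standing question. It takes a sharp form in mean-field and large $N$ approximations, where expectation values obey nonlinear Hamiltonian equations that can be compared directly with the classical ones \cite{CHKM,CDHR}. Casetti, Gatto and Modugno \cite{CGM} made this comparison numerically for the $N$-component $\phi^4$ oscillator in an external field $B$. They saw chaotic classical orbits at every nonzero field they tried, but no chaotic quantum orbits until $B$ was large. They attributed the difference to the removal of a hyperbolic point by the quantum correction. A weakening of chaos has since been reported in other effective descriptions \cite{Kroger}, and Lyapunov exponents of related vector models have been computed \cite{KT}. To our knowledge, neither the classical chaos nor its suppression has been proved for this model, and the dependence of the effect on $\hbar$ and $B$ has not been determined.

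This Letter has two aims. The first is to prove an exact asymptotic law for the strength of chaos in weak fields, covering the classical model, the quantum model and the crossover between them. The second is to show that the suppression has no threshold: the quantum correction makes chaos weak but, for almost all parameters in the range we treat, does not eliminate it. Horseshoes near homoclinic orbits of a Hamiltonian saddle have been constructed in Refs.~\cite{TS,BB,Butler}. We build on the idea of the separatrix map \cite{Chirikov}, on the known rotation angle near the top of a symmetric hump \cite{Bates}, on the anti-integrable limit \cite{AA}, and on analytic continuation of separatrix splitting in a parameter, used for instance in Ref.~\cite{Butler}.

At leading order in $1/N$, the mean field $\varphi$ and its r.m.s.\ fluctuation $\xi$ are governed by \cite{CHKM,CGM}
\begin{equation}
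{\cal H}=\frac12\left(p_\varphi^2+p_\xi^2\right)+\frac\lambda8\left(\varphi^2+\xi^2-v_0^2\right)^2+\frac{\hbar^2\sigma^2}{8\xi^2}-B\varphi .
\label{H}
\end{equation}
The constant $\sigma$ is fixed by the initial state, and the classical model is the case $\hbar=0$. We take $B>0$. As observed in those references, $\varphi$ and $\xi$ are cylindrical coordinates of a particle in three dimensions with axial angular momentum $\hbar\sigma/2$. We measure lengths in units of $v_0$ and times in units of $1/\mu$, where $\mu^2=\lambda v_0^2/2$. The particle then has Hamiltonian
\begin{equation}
K=\tfrac12|p|^2-\tfrac12|q|^2+\tfrac14|q|^4-b\,q\cdot\z ,
\end{equation}
and moves on the set $K=k$, $L\cdot\z=\ell$, where $L=q\times p$ and
\[
b=\frac{B}{\mu^2v_0},\qquad k=\frac{E-E_c}{\mu^2v_0^2},\qquad \ell=\frac{\hbar\sigma}{2\mu v_0^2},\qquad E_c=\frac{\lambda v_0^4}{8}.
\]
We measure chaos by the topological entropy $h(k,\ell,b)$ of this flow. Passing to the quotient by a compact symmetry group does not change entropy \cite{Bowen}, so $\mu h$ is the entropy of (\ref{H}) at energy $E$.

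For $b=0$ the vector $L$ is conserved. The set $K=0$, $L=0$ consists of the origin and of the \emph{excursions} $q=\sqrt2\,{\rm sech}(t-t_0)\,n$, with $|n|=1$. Over one excursion the field exerts a total torque $a\,n\times\z$, where $a=\sqrt2\,\pi b$. The natural scaling variables are therefore
\begin{equation}
\varepsilon=\frac ka=\frac{E-E_c}{\sqrt2\,\pi v_0B},\qquad m=\frac\ell a=\frac{\mu\hbar\sigma}{2\sqrt2\,\pi v_0B}.
\end{equation}
We shall find that successive excursions are linked by the map
\begin{equation}
F_\varepsilon:\qquad J'=J+n\times\z,\qquad n'=\frac{J'\times n-\varepsilon n}{\sqrt{|J'|^2+\varepsilon^2}},
\label{F}
\end{equation}
which acts on pairs with $|n|=1$ and $J\cdot n=0$. It conserves $J\cdot\z$, and it is regular on the level $J\cdot\z=m$ unless $\varepsilon=m=0$. Let $\hh(\varepsilon,m)$ be the supremum of its topological entropy over compact invariant subsets of that level.

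\medskip\noindent\textbf{Theorem 1.} \emph{The function $\hh$ is continuous on the half-plane $m\ge0$ with the origin removed. Uniformly on compact subsets of this domain,}
\[
\lim_{b\to0}\;h(\varepsilon a,ma,b)\,\log(1/b)=\hh(\varepsilon,m).
\]

\noindent\textbf{Theorem 2.} \emph{There are constants $C,\rho_0>0$ with the following property. If $Cb\le\varrho\le\rho_0$ and $k^2+|L(t)|^2\ge\varrho^2$ at all times on an orbit, then its Lyapunov exponents are at most}
\begin{equation}
C\,\frac{(b/\varrho)^{1/2}}{\log(1/\varrho)} .
\label{bound}
\end{equation}
\emph{In particular, if $\varrho=\min\{\rho_0,(k^2+\ell^2)^{1/2}\}\ge Cb$, this bound holds for every orbit on the energy surface and for $h(k,\ell,b)$.}

\medskip\noindent\textbf{Theorem 3.} \emph{(a) There are $\varepsilon_1<0$ and $m_1>0$ such that $\hh(\varepsilon_1,m)>0.6$ for $0\le m\le m_1$.}

\emph{(b) The function $\hh_*(m)=\max_\varepsilon\hh(\varepsilon,m)$ is positive for all $m>0$, with at most finitely many exceptions in each bounded interval.}

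\emph{(c) There is $\delta_0>0$ such that $h(k,\ell,b)>0$ in the region $0<k<\delta_0$, $0\le\ell<\delta_0k$, $0<a<\delta_0k$, outside a proper analytic subset.}

\medskip
Let $h_{\max}$ be the supremum of $h$ over all energies. The theorems give the following picture as $b\to0$.
\begin{itemize}
\item If $m\le m_1$, and in particular in the classical model, then $h_{\max}>0.6/\log(1/b)$ for every sufficiently small $b$.
\item If $m$ tends to a limit $m_0\in(0,\infty)$, then $h_{\max}\log(1/b)\to\hh_*(m_0)$. Indeed, by (\ref{bound}), energies with $|\varepsilon|\ge R$ contribute only $O(R^{-1/2})$. The same bound gives $\hh=O\big((\varepsilon^2+m^2)^{-1/4}\big)$ at infinity.
\item If $m\to\infty$, then $h_{\max}\log(1/b)\to0$. At fixed $\hbar>0$, both $h_{\max}$ and all Lyapunov exponents are $O(\sqrt b)$.
\end{itemize}
By Theorem 3(c) and Fubini's theorem, $h_{\max}>0$ for almost every pair with $\ell,a<\delta_0^2$, however large their ratio.

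The proofs rely on the following published results.
\begin{itemize}
\item[(i)] Topological entropy is the supremum of the entropies of ergodic measures. Each of these is at most the sum of the positive Lyapunov exponents. The entropy of a flow is that of its return map divided by the mean return time \cite{basic}.
\item[(ii)] For $C^\infty$ self-maps $f$ of a compact manifold, the entropy of an $f$-invariant measure is upper semicontinuous jointly in $f$ and the measure \cite{YN}.
\item[(iii)] If a smooth surface diffeomorphism has positive entropy on a compact invariant set, it has hyperbolic horseshoes with entropy arbitrarily close to that value \cite{Katok}. Horseshoes persist under $C^1$-small perturbations.
\item[(iv)] Consider an analytic annulus map $u'=u+\kappa g(y)+f_1$, $y'=y+f_2$, with $g$ fixed, $g'\ne0$ and $0<\kappa\le1$. Suppose that every essential closed curve meets its image. If $f_1/\kappa$ and $f_2/\kappa$ are small enough on a fixed complex neighborhood, the map has an invariant graph \cite{SM}.
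\item[(v)] An area-preserving twist map of a compact annulus with zero topological entropy has an invariant graph for every rotation number between those of the boundaries \cite{Angenent}.
\end{itemize}
Below, $C$ denotes constants that may change from line to line.

We begin by deriving the map (\ref{F}). Let $\Sigma$ be the section $q\cdot p=0$ with $|q|$ near $\sqrt2$. When $k$, $L$ and $b$ are small, a point of $\Sigma$ with energy $k$ is determined analytically by
\[
n=q/|q|,\qquad J=L-\tfrac a2\,n\times\z .
\]
In these variables the symplectic form is the canonical one on $T^*S^2$.

Any orbit on which $k$ and $L$ are small at some instant reaches $\Sigma$, forward or backward in time, with $L$ changing by $O(b)$ on the way. The only exception is the equilibrium $q_b$ near the origin. Indeed, outside a small ball around the origin the orbit is close to an excursion and reaches $\Sigma$ in bounded time. If it is inside the ball, hyperbolicity makes it leave in one time direction with $\int|q-q_b|\,dt$ bounded. Since $q_b$ is parallel to $\z$, we have $\dot L=b(q-q_b)\times\z$, and the claim follows.

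\medskip\noindent\textbf{Lemma 1.} \emph{Put $(J,k,a)=\rho\,(\tilde J,\tilde k,\tilde a)$, and let $(n,\tilde J,\tilde k,\tilde a)$ range over a compact set $D$ on which $(\tilde k,\tilde J+\tilde a\,n\times\z)\neq0$. For small $\rho$ the orbit returns to $\Sigma$ after a time $\log(1/\rho)+O(1)$. Its new coordinates $(n',J'/\rho)$ are holomorphic and bounded on a complex neighborhood of $D$ that does not depend on $\rho$. As $\rho\to0$ they converge there to}
\[
\tilde J'=\tilde J+\tilde a\,n\times\z,\qquad n'=\frac{\tilde J'\times n-\tilde kn}{(\tilde J'\cdot\tilde J'+\tilde k^2)^{1/2}} .
\]

\noindent\emph{Proof.} The equation of motion is $\ddot q=q+{\cal N}$, with ${\cal N}=-(q\cdot q)q+b\z$. For $b=0$, the excursion $\sqrt2\,{\rm sech}\,t\;n$ is a solution also for complex $n$ with $n\cdot n=1$. Let $\Delta$ be the deviation of $(q,p)$ from it. For complex data near $D$ we have $|\Delta(0)|\le C\rho$ and
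\[
\frac{d|\Delta|}{dt}\le\left[1+C\left(e^{-2t}+|\Delta|^2\right)\right]|\Delta|+C\rho .
\]
As long as $\int|\Delta|^2dt\le1$, Gronwall's inequality gives $|\Delta|\le C\rho e^t$. The condition therefore persists up to $T_0=\log(1/\rho)-c_0$, for a large constant $c_0$. Hence
\begin{equation}
|q|+|p|\le C\left(e^{-t}+\rho e^t\right),\qquad 0\le t\le T_0 .
\label{apriori}
\end{equation}
By Montel's theorem it suffices to identify the limit for real data.

Write $q=x_++x_-$ and $p=x_+-x_-$, so that $\dot x_\pm=\pm(x_\pm+{\cal N}/2)$. For $t\le t_*=\frac12\log(1/\rho)$, the term ${\cal N}$ differs by $O(\rho)$ from its value on the excursion. Thus
\[
x_-(t_*)=2\sqrt{2\rho}\;n+O(\rho),\qquad x_+(t_*)=\sqrt\rho\;U,
\]
with $U$ bounded. At this time
\[
k=-2x_+\cdot x_-+O(\rho^{3/2}),\qquad L=2x_-\times x_+ .
\]
Integrating the torque up to $t_*$ also gives $L=\rho\tilde J'+O(\rho^{3/2})$. These relations determine $n\cdot U$ and $n\times U$, and yield
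\[
4\sqrt2\,U=\tilde J'\times n-\tilde kn+O(\sqrt\rho).
\]

For $t=\log(1/\rho)+\tau\in[t_*,T_0]$, integrating the equations for $x_\pm$ with the bound (\ref{apriori}) gives $q=Ue^\tau+O(e^{3\tau})+O(\sqrt\rho)$. Any limit of the orbit, as a function of $\tau$, is thus a solution for $b=0$ that tends to the origin as $\tau\to-\infty$. It must be an excursion. Its direction is the limit of $U/|U|$, and it peaks at $\tau=\log\big[16/(|\tilde J'|^2+\tilde k^2)^{1/2}\big]$.

This excursion crosses $\Sigma$ transversally, a bounded time after $T_0$. The implicit function theorem then gives the return and its holomorphy on a smaller neighborhood of $D$. By (\ref{apriori}) and dominated convergence, the torque after $t_*$ is $\frac a2\,n'\times\z+o(\rho)$. This is exactly the amount subtracted in the definition of $J$. $\square$

\medskip\noindent\emph{Proof of Theorem 2.} It suffices to follow variations at fixed energy, modulo the flow direction, since the other two exponents vanish. Let $\rho=(k^2+|L|^2)^{1/2}$. Replacing $L$ by $J$ changes $\rho$ by $O(b)$.

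Suppose first that $\rho\le3\rho_0$. We apply Lemma 1 at scale $\rho$, near the set $\tilde k^2+|\tilde J|^2=1$, $\tilde a=0$. For $b=0$ the return map fixes $J$, commutes with rotations, and satisfies $\partial n'/\partial J=O(1/\rho)$. A variation $(\delta n,\delta J)$ is the sum of the infinitesimal rotation $\omega=n\times\delta n$ and of $(0,\delta J-\omega\times J)$, where $\omega\times J=(n\cdot\delta J)n$. So $|\delta n'|\le|\delta n|+C|\delta J|/\rho$ when $b=0$. By Cauchy's estimate, the field changes the derivative of the rescaled map by $O(b/\rho)$. Therefore
\[
|\delta n'|\le\left(1+\frac{Cb}\rho\right)|\delta n|+\frac C\rho|\delta J|,\qquad
|\delta J'|\le\left(1+\frac{Cb}\rho\right)|\delta J|+Cb\,|\delta n| .
\]
In one return $\rho$ changes by $O(b)$. The norm $|\delta n|+|\delta J|/\sqrt{b\rho}$ is thus multiplied by at most $1+C\sqrt{b/\rho}$, in a time at least $\frac12\log(1/\rho)$. Since $\sqrt\rho\log(1/\rho)$ is increasing for small $\rho$, the growth rate obeys (\ref{bound}).

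Suppose next that $\rho\ge\rho_0$ and $k\le1$. Let $K_0$ and $\Phi^t$ be the Hamiltonian and the flow at $b=0$, and let $I=(K_0,L)$. Under $\Phi^t$, the variable $s=|q|^2$ satisfies
\[
\dot s^2=-2s^3+4s^2+8K_0s-4|L|^2 .
\]
It oscillates between the two largest roots of this cubic. The smallest root is simple unless $I=0$, so the period $T$ is a positive analytic function of $(K_0,|L|^2)$, circular orbits included. After one period the orbit has turned by an angle $\Theta$ about $L$:
\[
\Phi^T(q,p)=(\alpha q+\beta L\times q,\ \alpha p+\beta L\times p),\qquad \alpha=\cos\Theta,\quad\beta=\frac{\sin\Theta}{|L|} .
\]
The coefficients $\alpha,\beta$ are also analytic in $(K_0,|L|^2)$. If the middle root is positive, this follows from the contour integral $\Theta=|L|\oint dt/s$. Otherwise the largest root is simple, and $\alpha,\beta$ can be read off the monodromy of $\ddot y=(1-s)y$ started at that root.

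Since $\alpha^2+\beta^2|L|^2=1$, every tangent vector $v$ satisfies $|D\Phi^Tv|\le|v|+C|dI(v)|$. Define
\[
\|v\|^2=\int_0^T|D\Phi^tv|^2\,dt .
\]
Along $\Phi^t$, the time derivative of this quantity is $|D\Phi^Tv|^2-|v|^2$. Along the perturbed flow we therefore have
\[
\frac d{dt}\|v\|\le C|dI(v)|+Cb\|v\|,\qquad \left|\frac d{dt}\,dI(v)\right|\le Cb\|v\| .
\]
So $\|v\|+|dI(v)|/\sqrt b$ grows at a rate at most $C\sqrt b$.

For $k>1$, rescale $q$ by $k^{1/4}$ and $t$ by $k^{-1/4}$. The energy becomes $1$, the quadratic term acquires a coefficient in $[0,1]$, and the field becomes $bk^{-3/4}$. The preceding argument is uniform in that coefficient, and gives the rate $Ck^{1/4}(bk^{-3/4})^{1/2}\le C\sqrt b$.

An orbit may visit both regions. We use the first estimate from the moment $\rho$ falls to $\rho_0$ until it reaches $2\rho_0$, and the second estimate otherwise. Because $\dot L=O(b)$, the time between switches is at least of order $1/b$. Each change of norm costs a factor $O(b^{-1/2})$, so switching adds only $O(b\log(1/b))$ to the rate. The bound on $h$ follows from (i). $\square$

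\medskip
To pass from Lemma 1 to the entropy, we must confine the orbits of the return map. Take the quotient of the level $J\cdot\z=m$ by rotations about $\z$. It is a plane, smooth except for two conical points when $m=0$. Where $\Lambda=|J|>m$, it has canonical coordinates $(u,\Lambda)$ defined by
\[
n\cdot\z=A\cos u,\qquad (J\times n)\cdot\z=-\Lambda A\sin u,\qquad A=(1-m^2/\Lambda^2)^{1/2}.
\]
The first step of $F_\varepsilon$, which we call the kick, is the time-one flow of $\dot u=-A'(\Lambda)\cos u$, $\dot\Lambda=-A\sin u$. The second step adds $\pi/2+\arctan(\varepsilon/\Lambda)$ to $u$.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix $(\varepsilon,m)\ne(0,0)$ and a sufficiently large $R$. If $b$ is small and $(k/a,\ell/a)$ is close to $(\varepsilon,m)$, then every orbit of the return map that meets $|J|\le Ra$ stays in $|J|\le3Ra$.}

\medskip\noindent\emph{Proof.} We expand $F_\varepsilon^4$ at large $\Lambda$. Put $c_j=\cos(u+j\pi/2)$ and $s_j=\sin(u+j\pi/2)$ for $j=0,\dots,3$, so that $\sum c_j=\sum s_j=0$. If $\varepsilon\ne0$, the increments over four steps, with $u$ taken modulo $2\pi$, are
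\[
\Delta u=4\varepsilon/\Lambda+O(\Lambda^{-2}),\qquad \Delta\Lambda=O(\Lambda^{-1}).
\]
If $\varepsilon=0$, let $\bar s_j=\sum_{i<j}s_i+s_j/2$, and define $\bar c_j$ in the same way. Averaged over the $j$th kick, the displacements of $\Lambda$ and of $u-j\pi/2$ are $-\bar s_j$ and $-m^2\bar c_j/\Lambda^3$, to leading order. Using $A'=m^2/\Lambda^3+O(\Lambda^{-5})$, we find
\begin{align*}
\Delta u&=-\frac{3m^2}{\Lambda^4}\sum_jc_j\bar s_j+O(\Lambda^{-5})=\frac{3m^2}{\Lambda^4}+O(\Lambda^{-5}),\\
\Delta\Lambda&=\frac{m^2}{\Lambda^3}\sum_j(s_j\bar s_j+c_j\bar c_j)+O(\Lambda^{-4})=O(\Lambda^{-4}).
\end{align*}
In the variable $y=\Lambda/R\in[\frac32,\frac52]$, both cases have the form required in (iv), with $\kappa=R^{-1}$ or $\kappa=R^{-4}$, and with errors $O(\kappa/R)$.

Fix $R$ large. By Lemma 1, the fourth iterate of the rescaled return map satisfies the same smallness condition when $b$ is small. It has the intersection property because it preserves the area of the enclosed disk. So it has an invariant curve. The disk bounded by this curve is invariant, and the three intermediate iterates change $|J|/a$ only by $O(1)$. $\square$

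\medskip\noindent\emph{Proof of Theorem 1.} Let $b\to0$ with $(k/a,\ell/a)\to(\varepsilon,m)\neq(0,0)$, and fix $R$ large.

An orbit that never crosses $\Sigma$ with $|J|\le Ra$ has $|L|\ge Ra/2$ at all times, by the remark before Lemma 1. By Theorem 2, measures carried by such orbits contribute at most $CR^{-1/2}+o(1)$ to $h\log(1/b)$.

All other orbits cross $\Sigma$ in a compact invariant subset of $|J|\le3Ra$, by Lemma 2. There the return time is $\log(1/b)+O(1)$, and the rescaled return map converges to $F_\varepsilon$ with all its derivatives. Using a cutoff, we extend these maps to a $C^\infty$-convergent sequence on a compact manifold. Any limit of their invariant measures on these subsets is $F_\varepsilon$-invariant and supported in $J\cdot\z=m$, $|J|\le3R$. Now (i) and (ii) give
\[
\limsup h\log(1/b)\le\max\{\hh(\varepsilon,m),\,CR^{-1/2}\},
\]
and $R$ is arbitrary.

For the lower bound we may assume $\hh>0$. If $m>0$, the quotient is a smooth surface that depends smoothly on $m$. By (iii), the quotient map has horseshoes with entropy arbitrarily close to $\hh$, and they persist for the return map.

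If $m=0$, each orbit lies in a plane containing $\z$, and we apply (iii) to the planar map on its cylinder. By forbidding sufficiently long words in the symbolic coding, we make the horseshoe avoid the two points $n=\pm\z$, $J=0$, with an arbitrarily small loss of entropy. Its image in the quotient is a hyperbolic set of the same entropy. Near this set the rotations act freely, so the quotient is smooth there and depends smoothly on $m$. The set therefore persists for small $b$ and small $m\ge0$.

In both cases (i) gives $\liminf h\log(1/b)\ge\hh(\varepsilon,m)$. Since the convergence holds along every such sequence of parameters, it is locally uniform and its limit is continuous. $\square$

\medskip
We turn to the existence of chaos. For $m=0$, let $\theta$ be the angle from $\z$ to $n$ in the plane of the orbit, and let $\Lambda$ now carry a sign. With $\Theta_j=\theta_{j+1}-\theta_j$, the map (\ref{F}) becomes
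\begin{equation}
\Lambda_j=\Lambda_{j-1}-\sin\theta_j,\qquad \Lambda_j=-\varepsilon\tan\Theta_j .
\label{planar}
\end{equation}
Here $|\Theta_j|<\pi/2$ if $\varepsilon<0$, and $\pi/2<\Theta_j<3\pi/2$ if $\varepsilon>0$.

\medskip\noindent\emph{Proof of Theorem 3(a).} Form bi-infinite sequences of angles from the three blocks
\[
(0),\qquad(\pi/4,-\pi/4),\qquad(-\pi/4,\pi/4),
\]
with the rule that a block of length two is never followed by a copy of itself. The steps between blocks are then $0$ or $\pm\pi/4$.

For a block of length one at site $j$, write (\ref{planar}) as $\sin\theta_j=\varepsilon(\tan\Theta_j-\tan\Theta_{j-1})$. For a block of length two at sites $j,j+1$, write it as
\[
\sin\theta_j+\sin\theta_{j+1}=\varepsilon(\tan\Theta_{j+1}-\tan\Theta_{j-1}),\qquad
\Theta_j=\mp\frac\pi2-\arctan\frac{\varepsilon}{\sin\theta_j+\varepsilon\tan\Theta_{j-1}} ,
\]
with the upper sign when the block starts at $\pi/4$. These equations are regular at $\varepsilon=0$, where they decouple and are solved by the given sequence. The Jacobian determinants of the blocks are $1$ and $\sqrt2$.

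The implicit function theorem in the supremum norm thus applies uniformly in the sequence. For small $\varepsilon<0$, every sequence is shadowed within $O(\varepsilon)$ by an orbit of (\ref{planar}) with bounded $\Lambda$.

Let $P_j$ and $Q_j$ count the words of length $j$ that end in a block of length one and two, respectively. Then $P_j=P_{j-1}+Q_{j-1}$ and $Q_j=2P_{j-2}+Q_{j-2}$. The growth factor is the real root $1.839\ldots$ of $x^3=x^2+x+1$. Distinct words give separated orbits, so $\hh(\varepsilon,0)\ge\log1.839>0.6$. The continuity of $\hh$ completes the proof. $\square$

\medskip
For large $m$ the map is nearly integrable and this construction fails. We use instead the resonance of period three, which we can follow from the strongly perturbed regime to the weakly perturbed one. Call an invariant graph with rotation number $1/3$ a \emph{resonant curve}. Invariant graphs of a twist map are Lipschitz, with a constant controlled by the twist and the derivatives of the map.

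\medskip\noindent\textbf{Lemma 3.} \emph{Consider an analytic family of area-preserving twist maps $f$ over a connected open set of parameters. Assume that each map has exactly two period-three orbits of rotation number $1/3$, one with ${\rm tr}\,Df^3>2$ and one with ${\rm tr}\,Df^3<2$. Assume also that resonant curves stay, locally uniformly in the parameters, in a compact annulus. Then every resonant curve contains the first orbit. The parameters for which such a curve exists form either the whole set or a proper analytic subset.}

\medskip\noindent\emph{Proof.} A resonant curve contains periodic points. At such a point, the limiting directions of the graph on one side form a compact invariant set of nonvertical rays. Its extreme rays are fixed by $Df^3$, so $Df^3$ has a positive eigenvalue. This excludes the second orbit.

The curve thus consists of the hyperbolic orbit and three arcs, on which $f^3$ moves all points forward or all points backward. Each arc is an unstable branch of one endpoint and a stable branch of the other. Let $Z_\pm$ be the parameter sets corresponding to the two senses. They are closed, by the Lipschitz bound.

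Near a point of $Z_\pm$, compact pieces of the two branches are analytic graphs over overlapping intervals, and they depend analytically on the parameters. A nearby parameter lies in $Z_\pm$ exactly when these graphs coincide on the overlap. So $Z_\pm$ is locally a common zero set of analytic functions, and its interior is both open and closed. $\square$

\medskip\noindent\textbf{Lemma 4.} \emph{The maps (\ref{planar}) with $\varepsilon>0$ satisfy the hypotheses of Lemma 3. The actions of the two orbits differ by $1/(64\varepsilon^2)+O(\varepsilon^{-3})$ as $\varepsilon\to\infty$. For small $\varepsilon$ there is no resonant curve.}

\medskip\noindent\emph{Proof.} On a resonant curve $|\theta_j-\theta_0-2\pi j/3|<2\pi$ for all $j$. This bounds $|\Lambda|$, since otherwise many consecutive steps would be close to $\pi/2$ or to $3\pi/2$.

The orbits with $\theta_{j+3}=\theta_j+2\pi$ are the critical points of the action
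\[
W=-\sum_{j=0}^2\left(\varepsilon\log|\cos\Theta_j|+\cos\theta_j\right).
\]
The number ${\rm tr}\,Df^3-2$ is the Hessian determinant of $W$ divided by $\prod_j\varepsilon\sec^2\Theta_j$ \cite{MM}. The angles $\psi_j=\pi-\Theta_j$ are those of an acute triangle. The vector $n_0+n_1+n_2$ has length $S$, with $S^2=3-2\sum\cos\psi_j$. If it makes an angle $\vartheta$ with $\z$, then
\[
W=-\varepsilon\sum_j\log\cos\psi_j-S\cos\vartheta .
\]

The equilateral triangle, where $S=0$, is not critical, because it would require $\sin\theta_j=0$ for all $j$. Hence $\cos\vartheta=\pm1$ at a critical point, and the function $g(\psi)=\varepsilon\tan\psi\mp\sin\psi/S$ takes the same value at all three angles. For the lower sign $g$ is increasing, which would force the equilateral triangle. So $\vartheta=0$. Then $g$ is strictly convex, so the angles are $(\psi,\psi,\pi-2\psi)$.

Along this family put $c=\cos\psi\in(0,1/\sqrt2)$. Then $S=|1-2c|$ and
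\[
\frac{dW}{d\psi}=2\sin\psi\;{\rm sgn}(1-2c)\left(\frac{\varepsilon}{|G(c)|}-1\right),\qquad G(c)=\frac{c(1-2c^2)}{1-4c^2}.
\]
We have $G'=(1-2c^2+8c^4)/(1-4c^2)^2>0$. So there is exactly one critical point with $c<\frac12$ and one with $c>\frac12$. Both are nondegenerate minima along the family and in $\vartheta$.

By symmetry the Hessian is diagonal in these two directions and in the direction $(1,-1,0)$ of the angles. In the last direction it equals $2g'(\psi)$. Since $g(\psi)=g(\pi-2\psi)$ and $g$ is strictly convex, this has the sign of $\psi-\pi/3$. Thus the orbit with $c<\frac12$ has trace greater than $2$, and the other has trace less than $2$.

Setting $\psi=\pi/3+t$ gives
\[
W={\rm const}+12\varepsilon t^2-\sqrt3\,|t|-8\sqrt3\,\varepsilon t^3-\tfrac12t|t|+O(\varepsilon t^4+|t|^3).
\]
For large $\varepsilon$ the critical points are $t\simeq\pm\sqrt3/(24\varepsilon)$. There the odd terms equal $\mp1/(128\varepsilon^2)$, which gives the stated difference of actions.

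Suppose finally that resonant curves exist along a sequence $\varepsilon\to0$. The hyperbolic orbit has $c\to0$, so its angles tend to $0,\pi/2,3\pi/2$ modulo $2\pi$. Fix $t\in(0,\pi/2)$ and take the orbit on the curve with $\theta_0=\pi+t$. The map preserves order on the curve. Hence, up to $o(1)$, the angle $\theta_j$ lies in an interval $I_j$, where
\[
I_0=[\tfrac\pi2,\tfrac{3\pi}2],\qquad I_1=[\tfrac{3\pi}2,2\pi],\qquad I_2=[2\pi,\tfrac{5\pi}2],\qquad I_{j+3}=I_j+2\pi .
\]
Pass to a subsequence on which $\theta_{-1}\to x$ and $\theta_4\to4\pi-x'$, with $x,x'\in[0,\pi/2]$. By (\ref{planar}),
\[
\Lambda_{-1}=-\varepsilon\tan(t-x)+o(\varepsilon).
\]
It follows that $\Lambda_0,\Lambda_1,\Lambda_2$ tend to $\sin t$, $\sin t+\cos t$ and $\cos t$. For these three steps $\Theta_j=\pi/2+\varepsilon/\Lambda_j+O(\varepsilon^3)$. In particular $\theta_3\to5\pi/2+t$, and so
\[
\Lambda_3=-\varepsilon\cot(t+x')+o(\varepsilon).
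\]
Expanding $\Lambda_3-\Lambda_{-1}=-\sum_{j=0}^3\sin\theta_j$ to first order in $\varepsilon$, we obtain
\begin{equation}
\tan(t-x)-\cot(t+x')=\tan t-\cot t-\cot(t+\pi/4).
\label{poles}
\end{equation}

Only three values of $x$ are possible. Indeed, if $0<x<\pi/2$, then $\Lambda_{-2}\to\sin x$, $\theta_{-2}\to x-\pi/2$ and $\Lambda_{-3}\to\sin x-\cos x$. For $x<\pi/4$ this forces $\theta_{-3}\to x-2\pi\notin I_{-3}$. For $x>\pi/4$ it forces $\theta_{-3}\to x-\pi$, then $\Lambda_{-4}\to-\cos x$, and then $\theta_{-4}\to x-5\pi/2\notin I_{-4}$. So $x\in\{0,\pi/4,\pi/2\}$. The reversal $\theta_j\mapsto4\pi-\theta_{3-j}$ gives the same conclusion for $x'$.

As a function of $t$, the right side of (\ref{poles}) has three poles modulo $\pi$, and the left side has at most two. None of the nine possible equations is therefore an identity. Choosing $t$ at the outset so that all nine fail, we reach a contradiction. $\square$

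\medskip\noindent\emph{Proof of Theorem 3(b) and (c).} For $k>0$, apply Lemma 1 with $\rho=k$, and set
\[
\gamma=a/k,\qquad \nu=\ell/k,\qquad y=|J|/k\in[1,3].
\]
Let $f$ be the reduced return map in the coordinates $(u,y)$. For $k=0$ let $f$ denote its limit, which is the quotient of $F_\varepsilon$ with $\varepsilon=1/\gamma$ and $m=\nu/\gamma$. The map $f$ is exact symplectic and is holomorphic in $(u,y,\gamma,\nu)$ near $\gamma=\nu=0$, uniformly for small $k\ge0$. It is analytic in $k>0$ and continuous at $k=0$.

At $\gamma=0$ the map is an integrable twist. For $k=0$ its angle is $\pi-\arctan y$, which equals $2\pi/3$ at $y=\sqrt3$. By (iv), for small $\gamma,\nu,k$ there are two invariant graphs with rotation numbers on opposite sides of $1/3$. By (v), $f$ has positive entropy whenever there is no resonant curve between them.

We now verify the hypotheses of Lemma 3. In the coordinates $(|q|,\,q\cdot p/|q|,\,u,\,|L|)$, the field enters $K$ only through the term $-b|q|A\cos u$, where $A=(1-\ell^2/|L|^2)^{1/2}$. The shift from $L$ to $J$ is generated by a term of the same form. Hence the coefficient of $\gamma^j$ in $f$ is a trigonometric polynomial in $u$ of degree at most $j$. The same holds for the generating function of $f$ at fixed $u'-u$.

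Write the period-three action in terms of the mean angle $\bar u$ and two angle differences. At $\gamma=0$ it is nondegenerate in the differences, so these can be eliminated by the implicit function theorem. The resulting function $w(\bar u)$ inherits the bound on degrees, and it has period $2\pi/3$ by cyclic symmetry. Therefore
\[
w(\bar u)={\rm const}+\gamma^3\,{\rm Re}\left[\zeta(\nu,k)\,e^{3i\bar u}\right]+O(\gamma^4),
\]
with $\zeta$ continuous and with the remainder bounded in a complex strip.

At $\nu=k=0$ the action is $W/\varepsilon$, up to sign and an additive constant. Lemma 4 then gives $|\zeta(0,0)|=1/128\ne0$. So there is $\delta_0>0$ such that, for $0<\gamma<\delta_0$, $|\nu|<\delta_0$ and $0\le k<\delta_0$, the function $w$ has exactly one maximum and one minimum per period, both nondegenerate. The corresponding Hessian determinants have opposite signs, so Lemma 3 applies.

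We use that lemma three times. First, together with Lemma 4, it shows that the planar map has a resonant curve only for a discrete set of $\varepsilon>0$. Choose $\varepsilon>1/\delta_0$ outside this set.

Second, keep this $\varepsilon$ and $k=0$, and vary $\nu$. There is no resonant curve at $\nu=0$, so there is none outside a discrete subset of $|\nu|<\delta_0$. Thus $\hh(\varepsilon,m)>0$ for all but finitely many $m\in[0,\delta_0\varepsilon/2]$. Since $\varepsilon$ can be taken arbitrarily large, this proves (b).

Third, let all of $(k,\gamma,\nu)$ vary, with $k>0$. For $\gamma=1/\varepsilon$, $\nu=0$ and small $k$ there is no resonant curve, because a sequence of such curves would accumulate on one at $k=0$. The parameters admitting a resonant curve therefore form a proper analytic subset. Outside it the return map, and hence the flow, has positive entropy. This proves (c). $\square$

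\medskip
In conclusion, the suppression of chaos in this model is governed by the ratio of the quantum angular momentum $\hbar\sigma/2$ to the torque that the field exerts in one excursion. This refines the explanation proposed in Ref.~\cite{CGM}. The centrifugal term removes the top of the potential for every $\hbar>0$, yet by Theorem 1 the entropy keeps its classical value, at leading order, as long as $m\ll1$. Chaos weakens only when the barrier keeps orbits farther from the top than the field can push them. The theorems also place the strongest weak-field chaos within a distance $O(B)$ of $E_c$. For the parameters of Ref.~\cite{CGM} we have $E_c=1/8$, in line with the narrow chaotic window seen there near $E\simeq0.1$.

Several questions remain open. Our results concern weak fields and the effective Hamiltonian (\ref{H}), not the exact dynamics at finite $N$. Positive topological entropy yields horseshoes, but it does not show that chaotic orbits fill a positive volume. The point $\varepsilon=m=0$ is excluded from Theorem 1, so in the classical model the maximum over all energies is bounded here only from below. Finally, we expect the exceptional set in Theorem 3(b) to be empty, but we have not proved this.

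\begin{thebibliography}{99}
\bibitem{CHKM} F. Cooper, S. Habib, Y. Kluger, and E. Mottola, Phys. Rev. D \textbf{55}, 6471 (1997).
\bibitem{CDHR} F. Cooper, J. Dawson, S. Habib, and R. D. Ryne, Phys. Rev. E \textbf{57}, 1489 (1998); quant-ph/9610013.
\bibitem{CGM} L. Casetti, R. Gatto, and M. Modugno, Phys. Rev. E \textbf{57}, R1223 (1998); hep-th/9707054.
\bibitem{Kroger} H. Kr\"oger, J. F. Laprise, G. Melkonyan, and R. Zomorrodi, quant-ph/0603084.
\bibitem{KT} N. Kolganov and D. A. Trunin, arXiv:2205.05663.
\bibitem{TS} D. V. Turaev and L. P. Shilnikov, Sov. Math. Dokl. \textbf{39}, 165 (1989).
\bibitem{BB} M. Berti and P. Bolle, math/0009177.
\bibitem{Butler} L. T. Butler, arXiv:2005.03740.
\bibitem{Chirikov} B. V. Chirikov, Phys. Rep. \textbf{52}, 263 (1979).
\bibitem{Bates} L. M. Bates, Z. Angew. Math. Phys. \textbf{42}, 837 (1991); S. V\~u Ng\d{o}c, Topology \textbf{42}, 365 (2003).
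\bibitem{AA} S. Aubry and G. Abramovici, Physica D \textbf{43}, 199 (1990); S. Bolotin and D. Treschev, arXiv:1601.06093.
\bibitem{Bowen} R. Bowen, Trans. Am. Math. Soc. \textbf{153}, 401 (1971).
\bibitem{basic} P. Walters, \emph{An Introduction to Ergodic Theory} (Springer, New York, 1982); D. Ruelle, Bol. Soc. Bras. Mat. \textbf{9}, 83 (1978); L. M. Abramov, Dokl. Akad. Nauk SSSR \textbf{128}, 873 (1959).
\bibitem{YN} Y. Yomdin, Israel J. Math. \textbf{57}, 285 (1987); S. E. Newhouse, Ann. Math. \textbf{129}, 215 (1989).
\bibitem{Katok} A. Katok, Publ. Math. IH\'ES \textbf{51}, 137 (1980); A. Katok and L. Mendoza, supplement to A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, Cambridge, 1995).
\bibitem{SM} C. L. Siegel and J. K. Moser, \emph{Lectures on Celestial Mechanics} (Springer, Berlin, 1971), Secs. 32--34.
\bibitem{Angenent} S. B. Angenent, in \emph{Twist Mappings and Their Applications}, IMA Vol. Math. Appl. \textbf{44} (Springer, New York, 1992), p. 1.
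\bibitem{MM} R. S. MacKay and J. D. Meiss, Phys. Lett. A \textbf{98}, 92 (1983).
\end{thebibliography}
\end{document}
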